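\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\H{{\mathbb H}}
\newcommand\T{{\mathbb T}}
\newcommand\hook{\mathbin{\lrcorner}}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Weakly integrable generalized $G_2$-manifolds and a cylinder in $\C^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fino and Tomassini that
compact quotients of $SU(2)\ltimes\H$ carry a weakly integrable
generalized $G_2$-structure with respect to a closed non-zero
$3$-form. The group is viewed as the cylinder $S^3\times\R^4$ in
$\C^4$, and integrability follows from the homogeneity of constant
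forms, with no use of structure constants. We also determine which
roots of unity give compact quotients, and we extend the construction
to unit tangent bundles of oriented flat $4$-manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Generalized $G_2$-structures were defined by Witt \cite{W}, within the
generalized geometry of Hitchin \cite{Hi}. On a $7$-manifold such a
structure is described by an even or odd differential form $\rho$,
which determines a second form $\hat\rho$ of the opposite parity, its
{\em companion}. Given a $3$-form $H$, the structure is {\em weakly
integrable} with respect to $H$ when
\begin{equation}\label{weak}
d\rho+H\wedge\rho=\lambda\hat\rho
\end{equation}
for a constant $\lambda\neq0$. For closed $H$ this equation comes from
a constrained variational problem, and the existence of compact
solutions was left open in \cite{W}.

The problem was solved by Fino and Tomassini \cite[Theorem 3.1]{FT},
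who found invariant solutions on compact quotients $M_\beta$ of the
group $G=SU(2)\ltimes\H$, indexed by roots of unity $e^{i\beta}$. Their
proof starts from the seven structure equations of a Lie algebra. This
algebra is identified with that of $G$ by means of three $4\times4$
matrices, and \eqref{weak} is then a computation with the structure
constants. Afterwards, by solving a system of evolution equations and
computing a curvature, they show that $M_\beta$ is a hypersurface in a
flat $8$-manifold \cite[Theorem 4.1]{FT}.

In this paper we start from the flat space. The group $G$ is the
cylinder $\{x+iy:|x|=1\}$ in $\C^4$, and all the forms we need are
obtained from constant forms on $\C^4$ and the Euler vector field $E$
in the variable $x$. The only exterior derivative which is not obvious
is given by Cartan's formula, since the Lie derivative along $E$
multiplies a constant monomial by its number of factors $dx_j$. The
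rest is read off at one point. The Lie algebra of $G$ does not appear
in the proof.

The ingredients have earlier sources. The $SU(n)$-structures induced
on hypersurfaces of Calabi--Yau manifolds are studied in
\cite{CS,FT,CF}, and \cite{CF} discusses the group $G$ from this point
of view. Our $3$-forms are linear combinations of the natural $3$-forms
on the unit tangent bundle of a $4$-manifold, which go back to
Albuquerque and Salavessa \cite{AS}. In particular, formula
\eqref{dpsi} below is a combination of structure equations obtained in
\cite[Section 2]{A1} by computations in coordinates and with the
Levi-Civita connection, and our $H$ appears in \cite{A2} as the
characteristic torsion in the flat case. Thus the forms are not new.
Our contribution is the direct derivation of \eqref{weak} from them.

After fixing the notation in section 2, we prove the theorem in
section 3, for every $\lambda\neq0$ and every discrete subgroup of $G$
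(Theorem \ref{main}). One point in the original statement has to be
corrected. In \cite{FT} the order of $e^{i\beta}$ is an arbitrary prime
$p$, but for $p\geq5$ the set $\Gamma_\beta$ used there to define
$M_\beta$ is not a subgroup. We show that a suitable subgroup exists
exactly for the orders $1,2,3,4,6$ (Proposition \ref{orders}). Theorem
\ref{main} covers all of these, and hence every case in which $M_\beta$
is defined. In section 4 we recover the flat $8$-dimensional metric
without evolution equations, and we obtain compact examples which are
not quotients of $G$ by discrete subgroups.

\section{Generalized $G_2$-structures and $SU(3)$-structures}

In this section we recall the one algebraic fact that is needed. An
{\em $SU(3)$-structure} on a $7$-manifold is a triple of forms
$(\alpha,\omega,\psi=\psi_++i\psi_-)$ which can be written at each
point as
\begin{equation}\label{normal}
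\alpha=e^7,\quad \omega=e^{12}+e^{34}+e^{56},\quad
\psi=(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6)
\end{equation}
in some coframe $(e^1,\dots,e^7)$. Here $e^{jk}=e^j\wedge e^k$, and we
abbreviate other wedge products in the same way.

A {\em generalized $G_2$-structure} is a reduction of the structure
group $\R^*\times Spin(7,7)$ of $TM\oplus T^*M$ to $G_2\times G_2$. By
Witt's normal form \cite[Corollary 2.5]{W}, taken for two orthogonal
unit spinors with zero $B$-field and dilaton, every $SU(3)$-structure
defines a generalized $G_2$-structure, whose odd structure form and
companion are
\begin{equation}\label{rho}
\rho=\alpha-\psi_--\tfrac12\,\omega^2\wedge\alpha,\qquad
\hat\rho=\omega+\psi_+\wedge\alpha-\tfrac16\,\omega^3 .
\end{equation}
We write $d_H=d+H\wedge\cdot\,$. If $d_H\rho=\lambda\hat\rho$ for this
odd form $\rho$ and a constant $\lambda\neq0$, the structure is called
weakly integrable {\em of odd type}.

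\section{Compact quotients of the cylinder}

In this section we prove the main result. We identify the quaternions
$\H$ with $\R^4$ through the basis
$(1,\mathbf i,\mathbf j,\mathbf k)$, and $SU(2)$ with the unit sphere
$S^3\subset\H$. Then $G=SU(2)\ltimes\H$ is $S^3\times\H$ with the product
\begin{equation}\label{product}
(A,q)\cdot(x,y)=(Ax,\,Ay+q).
\end{equation}
For a root of unity $e^{i\beta}$ let
$A_\beta=\cos\beta+\mathbf i\sin\beta$, which corresponds to the matrix
$\mathrm{diag}(e^{i\beta},e^{-i\beta})$. If $\Lambda\cong\Z^4$ is a
lattice in $\H$ with $A_\beta\Lambda=\Lambda$, we put
$$
\Gamma_\beta=\langle A_\beta\rangle\ltimes\Lambda,\qquad
M_\beta=\Gamma_\beta\backslash G .
$$
As in the proof given in \cite{FT}, discrete subgroups act by left
multiplication.

\begin{theorem}\label{main}
For every real $\lambda\neq0$ the group $G$ has a left-invariant
generalized $G_2$-structure $\rho$ and a left-invariant closed
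$3$-form $H\neq0$ such that $d_H\rho=\lambda\hat\rho$. They descend to
$\Gamma\backslash G$ for every discrete subgroup $\Gamma$. In
particular, each $M_\beta$ is a compact manifold with an invariant
generalized $G_2$-structure which is weakly integrable, of odd type,
with respect to a closed non-zero $3$-form.
\end{theorem}

\begin{proof}
Regard $G$ as the hypersurface $|x|=1$ in $\C^4$, with coordinates
$z_j=x_j+iy_j$, $0\leq j\leq3$. On $\C^4$ consider
$$
E=\sum_j x_j\frac{\partial}{\partial x_j},\qquad
\kappa=\sum_j dx_j\wedge dy_j,\qquad \Omega=dz_{0123},
$$
and pull back to $G$ the forms
\begin{equation}\label{forms}
\alpha=E\hook\kappa,\qquad \omega=\kappa,\qquad
\psi=E\hook\Omega,\qquad H=-2\,E\hook dx_{0123}.
\end{equation}
Multiplication by a unit quaternion belongs to $SO(4)$, so the map
$(x,y)\mapsto(Ax,Ay+q)$ preserves $E$, $\kappa$, $\Omega$ and
$dx_{0123}$. Hence the forms \eqref{forms} are left-invariant, and any
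identity among them and their differentials can be checked at the
identity $(1,0)$ of $G$. There $E=\partial/\partial x_0$ and $dx_0$
pulls back to zero, so that
\begin{equation}\label{point}
\alpha=dy_0,\qquad \omega=\sum_{j=1}^3dx_j\wedge dy_j,\qquad
\psi=dz_{123},\qquad H=-2\,dx_{123}.
\end{equation}
Thus $(\alpha,\omega,\psi)$ is an $SU(3)$-structure, and we define
$\rho$ by \eqref{rho}. The non-zero $3$-form $H$ is closed because it
is pulled back from $S^3$, and $d\alpha=\omega$ because
$\alpha=\sum_j x_j\,dy_j$.

To find $d\psi_-$, write $\im\Omega=P+Q$, where $P$ collects the
monomials with three factors $dx_j$ and $Q$ those with one. Since
$L_E\,dx_j=dx_j$ and $L_E\,dy_j=0$, Cartan's formula gives
$$
d(E\hook\im\Omega)=L_E\im\Omega=3P+Q=\im\Omega+2P .
$$
At the identity of $G$ the form $\Omega$ pulls back to
$i\,dy_0\wedge dz_{123}$. So $\im\Omega$ pulls back to
$\alpha\wedge\psi_+$, and $P$ to
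$dy_0\wedge dx_{123}=-\frac12\,\alpha\wedge H$. Therefore
\begin{equation}\label{dpsi}
d\psi_-=\alpha\wedge(\psi_+-H)=(H-\psi_+)\wedge\alpha .
\end{equation}
Moreover, in \eqref{point} the only monomial of $\psi_-$ without a
factor $dx_j$ is $-dy_{123}$, whence
$H\wedge\psi_-=2\,dx_{123}\wedge dy_{123}=-\frac13\,\omega^3$. Adding
up, we obtain
$$
d_H\rho=d\alpha+(H\wedge\alpha-d\psi_-)
-\bigl(\tfrac12\,\omega^3+H\wedge\psi_-\bigr)
=\omega+\psi_+\wedge\alpha-\tfrac16\,\omega^3=\hat\rho .
$$
This is the case $\lambda=1$. In general, use
$(\lambda^{-1}\alpha,\lambda^{-2}\omega,\lambda^{-3}\psi)$ and
$\lambda^{-2}H$, which multiplies the parts of degree $k$ of $d_H\rho$
and $\hat\rho$ by $\lambda^{1-k}$ and $\lambda^{-k}$ respectively.

Finally, left-invariant forms descend to $\Gamma\backslash G$. The
subgroup $\Gamma_\beta$ is discrete, and $M_\beta$ is compact because
it is covered by $\Lambda\backslash G=S^3\times\T^4$.
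\end{proof}

It remains to say for which $\beta$ the lattice $\Lambda$ exists. The
next statement also shows that no other choice of discrete subgroup
would give more values of $\beta$.

\begin{prop}\label{orders}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $e^{i\beta}$ has order $1$, $2$, $3$, $4$ or $6$;
\item[(ii)] $A_\beta$ preserves a lattice $\Lambda\subset\H$;
\item[(iii)] some discrete subgroup $\Gamma\subset G$ with compact
quotient contains an element of the form $(A_\beta,q)$.
\end{enumerate}
In particular, the prime orders which occur are $p=2$ and $p=3$.
\end{prop}

\begin{proof}
Condition (i) means that $2\cos\beta\in\Z$. If it holds and
$A_\beta=\pm1$, take the standard lattice. If it holds and
$A_\beta\neq\pm1$, take the lattice with basis
$1,A_\beta,\mathbf j,A_\beta\mathbf j$, which is preserved since
$A_\beta^2=2\cos\beta\,A_\beta-1$. Conversely, a lattice preserved by
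$A_\beta$ is mapped into itself by the scalar
$A_\beta+A_\beta^{-1}=2\cos\beta$, which must then be an integer. So
(i) and (ii) are equivalent.

Given (ii), the subgroup $\Gamma_\beta$ satisfies (iii). Given (iii),
the action $y\mapsto Ay+q$ makes $\Gamma$ a discrete cocompact group of
isometries of $\R^4$. By Bieberbach's first theorem
\cite[Chapter 3]{Wo}, the translations in such a group form a lattice
of rank $4$. Conjugation by $(A_\beta,q)$ preserves this lattice and
acts on it as $A_\beta$.
\end{proof}

\begin{rem}{\rm
Although this is not needed for the proof, our structure is the one of
\cite{FT}, up to a sign. The left-invariant quaternionic forms
$$
\sigma=\bar x\,dx=\sigma_1\mathbf i+\sigma_2\mathbf j+\sigma_3\mathbf k,
\qquad
\tau=\bar x\,dy=\tau_0+\tau_1\mathbf i+\tau_2\mathbf j+\tau_3\mathbf k
$$
satisfy $d\sigma=-\sigma\wedge\sigma$ and $d\tau=-\sigma\wedge\tau$. In
the coframe
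$$
(e^1,\dots,e^7)=(\sigma_1,\tau_1,-\tau_2,\sigma_2,-\tau_3,\sigma_3,\tau_0)
$$
these are the structure equations of \cite[Section 3]{FT} with $a=-2$.
By \eqref{point}, the forms chosen there are
$(\alpha,\omega,-\psi,-H)$, that is, the forms \eqref{forms} for the
opposite orientation of $\R^4$. The other values of $a$ correspond to
the rescaling with $\lambda=-a/2$.}
\end{rem}

\section{Link with flat manifolds in dimensions $8$ and $4$}

In this section we draw two consequences from the description of $G$
as a cylinder. The first one contains \cite[Theorem 4.1]{FT}.

\begin{theorem}
The product $M_\beta\times(0,\infty)$ has a flat metric whose holonomy
group is the finite subgroup $\langle A_\beta\rangle$ of $SU(4)$.
\end{theorem}

\begin{proof}
The map $(x,y,r)\mapsto rx+iy$ identifies $G\times(0,\infty)$ with the
simply connected open set $\{x\neq0\}$ of $\C^4$. On this set
$\Gamma_\beta$ acts by the Euclidean motions $z\mapsto Az+iq$. The
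Euclidean metric therefore descends to the quotient, and its holonomy
is the group of linear parts
$\langle A_\beta\rangle\subset SO(4)\subset SU(4)$.
\end{proof}

The second one concerns the question, raised in \cite[Section 4]{FT},
of finding further weakly integrable examples with $H$ closed which
come from $SU(3)$-structures.

\begin{theorem}
Let $X$ be a compact connected oriented flat Riemannian $4$-manifold.
Its unit tangent bundle $SX$ has an $SU(3)$-structure for which the
form $\rho$ in \eqref{rho} is weakly integrable with respect to a
closed non-zero $3$-form. If $\pi_1(X)$ is not abelian, then $SX$ is
not homeomorphic to $\Gamma\backslash G$ for any discrete subgroup
$\Gamma\subset G$.
\end{theorem}

\begin{proof}
Cover $X$ by oriented isometric charts with coordinate $y\in\R^4$, and
let $x\in S^3$ be the corresponding fibre coordinate on $SX$. The
changes of coordinates are locally of the form
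$(x,y)\mapsto(Ax,Ay+q)$ with $A\in SO(4)$. As in the proof of Theorem
\ref{main}, these maps preserve the forms \eqref{forms}. The forms are
thus defined on $SX$, where they satisfy $dH=0$ and $d_H\rho=\hat\rho$.

Suppose that $SX$ is homeomorphic to $\Gamma\backslash G$. Since $G$
and $S^3$ are simply connected, $\Gamma\cong\pi_1(SX)\cong\pi_1(X)$,
and this group is torsion-free \cite[Chapter 3]{Wo}. An element
$(A,q)\in\Gamma$ with $A\neq1$ would fix the point $(1-A)^{-1}q$ of
$\H$. It would then lie in a compact subgroup of $G$ and have finite
order. Hence $\Gamma$ consists of translations and is abelian.
\end{proof}

For instance, one can take for $X$ the mapping torus of the isometry
$\mathrm{diag}(1,-1,-1)$ of $\T^3=\R^3/\Z^3$.

\end{document}
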